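\documentclass[twoside,12pt]{amsart}
\usepackage[a4paper,scale=.795,centering]{geometry}
\usepackage{mathrsfs,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\defin}[1]{{\bf #1}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\se}{\mathbb{E}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}{\mathsf{g}}
\newcommand{\dat}{\mathsf{t}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\si}{\mathbf{1}}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\Ups}{\Upsilon_{\mathrm{tree}}}

\title[Generations and dates in splitting trees]{Generations and dates in splitting trees:\\
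a Ray-Knight theorem for every Laplace exponent of infinite variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lambert and Uribe Bravo proved that, under Grey's condition and without killing, the number of prolific individuals and the population size in the successive generations of a supercritical splitting tree form a two-type branching process.

We strengthen their theorem in two directions. First, we prove it for every Laplace exponent of infinite variation: Grey's condition may fail, individuals may be immortal and the population may explode. Second, we record the dates at which each generation lives. This gives a two-type measure-valued branching process with non-local branching, which remains locally finite after its total mass has exploded.

We then show that this description cannot be refined to a field of local times. For every exponent of infinite variation, the joint distribution of generation and date under the mass measure of the tree is singular.
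\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Consider a population whose individuals have iid lifespans in $(0,\infty]$ and give birth at constant rate while alive. Its history is a splitting tree \cite{Lam}, and it carries two clocks, the date and the generation. Let $Z_n(dt)$ be the measure whose density at $t$ is the number of individuals of generation $n$ alive at date $t$. Given the first $n$ generations, the births of the next one form a Poisson measure with intensity proportional to $Z_n$. Hence $(Z_n)$ is a Markov chain. The births whose descent never dies out, called prolific, are obtained by independent thinning. One immortal individual makes the total mass of $Z_n$ infinite, but $Z_n$ is always finite on bounded sets of dates.

Splitting trees of infinite variation were introduced in \cite{I}. Their generations form a continuum. The Ray-Knight theorem of \cite[Theorem 4]{II} is the counterpart of the above description for total masses, under additional hypotheses. Our aim is to obtain the whole description, dates included, with no additional hypothesis.

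\subsection{Preliminaries}
\subsubsection{Laplace exponents}
Let $X$ be a possibly killed spectrally positive L\'evy process, with $\se_0(e^{-\lambda X_t})=e^{t\Psi(\lambda)}$ and
\[
\Psi(\lambda)=-\kappa+\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\big[e^{-\lambda y}-1+\lambda y\si_{y\le1}\big]\,\pi(dy).
\]
We view killing as an infinite jump and set $\pi(\{\infty\})=\kappa$. Our only standing assumption is infinite variation:
\begin{description}
\item[(IV)] $\beta>0$ or $\int_{(0,1]}y\,\pi(dy)=\infty$.
\end{description}
Let $b\ge0$ be the largest root of $\Psi$; the supercritical case is $b>0$. For $\lambda>0$, let $u_a(\lambda)$ be the positive solution of $\partial_au=-\Psi(u)$, $u_0=\lambda$, and put $u_a(0)=0$. We will discuss, but not assume, Grey's condition and conservativity:
\[
\textbf{(G)}\quad\int^\infty\frac{d\lambda}{\Psi(\lambda)}<\infty,
\qquad\qquad
\textbf{(C)}\quad\int_{0+}\frac{d\lambda}{|\Psi(\lambda)|}=\infty.
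\]
For $a>0$, (G) is equivalent to $u_a(\infty)<\infty$, and then $u_a(\infty)\downarrow b$ as $a\to\infty$. Condition (C) is equivalent to $u_a(0+)=0$, and it fails if $\kappa>0$. See \cite{Grey}.

\subsubsection{Splitting trees}
We use the totally ordered measured (TOM) trees $((\tau,d,\rho),\le,\mu)$ of \cite{I}. We write $\preceq$ for the ancestral order and $\sigma\wedge\sigma'$ for the most recent common ancestor. The contour visits the points in the order $\le$, descendants before ancestors, and $\mu$ measures contour time. The \defin{date} of $\sigma$ is $\dat(\sigma)=d(\rho,\sigma)$.

Let $\nu$ be the excursion measure of $X$ above its infimum, with minus the infimum as local time. The excursions that are infinite or killed have total mass $b$. Take $X$ under $\nu$ and erase the time it spends above $r$. If $X$ is infinite or killed, continue with independent copies of the L\'evy process started at $r$, treated in the same way, until one of them hits $0$. Call the result $Y^r$. These processes can be built consistently in $r$ from one excursion $X$. They are the contours of the truncations $\{\dat\le r\}$ of a locally compact TOM tree, whose $\sigma$-finite law is denoted $\eta$; see \cite[Theorem 2]{I} and \cite[Section 1.3]{II}. The tree is non-compact exactly when $X$ is infinite or killed. Thus
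\[
\eta=\eta^\#+b\,\Ups,
\]
where $\eta^\#$ is carried by compact trees and $\Ups$ is a probability on non-compact ones.

The splitting property \cite[Theorem 2]{I} and the strong Markov property give:
\begin{description}
\item[(S)] Given the past at a stopping time at which $Y^r=y$, the remaining contour codes the subtrees grafted to the right of the current ancestral line. They form a Poisson measure on $[0,y]$ with intensity $dz\otimes\eta^{r-z}$, where $z$ is the date of grafting and $\eta^{r-z}$ is the law of the truncation at $r-z$. Under (IV), ancestral lines have zero mass.
\end{description}
From any point of $[0,r]$, the process $Y^r$ hits $0$ within a fixed time with probability bounded below. So the hitting time has finite mean, which by (S) is $\int_0^r\eta[\mu(\dat\le z)]\,dz$ when starting from $r$. As $\mu$ is diffuse, it follows that
\begin{equation}\label{smallmass}
\eta[\mu(\dat\le r)]<\infty\ \text{ for all }r,\qquad \lim_{r\to0}\eta[\mu(\dat\le r)]=0.
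\end{equation}

\subsubsection{Two facts from fluctuation theory}
Let $X^\circ$ be the unkilled process, with exponent $\Psi+\kappa$, running supremum $S$ and excursion measure $\nu^\circ$. Fix $\theta>b$, put $q=\Psi(\theta)>0$, and let $\ee$ be an independent exponential time of rate $q+\kappa$. Write $\zeta$ for the length of an excursion.
\begin{description}
\item[(F1)] We have $\nu^\circ(\ee<\zeta)=\theta$. Under $\nu^\circ(\cdot\mid\ee<\zeta)$, the reversed path $u\mapsto X_{\ee-}-X_{(\ee-u)-}$ has the law of $X^\circ$ stopped at the time of its maximum on $[0,\ee]$.
\item[(F2)] There are a continuous local time $L$ of $S-X^\circ$ at $0$ and a sequence $\eps_k\downarrow0$, both independent of $\theta$, such that almost surely, for all $t$,
\[
L_t=\lim_k\eps_k^{-1}\,\leb\{s\le t:S_s-X^\circ_s<\eps_k\}.
\]
The process $X^\circ\circ L^{-1}$, killed at $L_\ee$, is a killed subordinator with exponent
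\[
k_\theta(\lambda)=\frac{\Psi(\lambda)-q}{\lambda-\theta}
=\frac{q+\kappa}{\theta}+\beta\lambda+\int_0^\infty(1-e^{-\lambda x})\,\pi_\theta(dx),
\]
where $\pi_\theta(dx)=dx\int_{(x,\infty)}e^{-\theta(y-x)}\pi(dy)$.
\end{description}
Fact (F1) is splitting at the infimum combined with duality, and the formula for $k_\theta$ is the Wiener-Hopf factorization; see \cite{GP} and \cite[Chapters VI, VII]{Ber}. When $X^\circ$ does not drift to $+\infty$, the approximation of $L$ in probability and the normalization of $k_\theta$ are Lemmas 1.1.2 and 1.1.3 of \cite{DLG}. Otherwise, apply these to the subcritical Esscher transform of $X^\circ$, whose law is locally equivalent. Extracting a subsequence and using monotonicity in $t$ gives the almost sure statement. By \eqref{smallmass}, we can extract further so that
\begin{equation}\label{summable}
\sum_k\big(\eps_k+\eta[\mu(\dat<\eps_k)]\big)<\infty.
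\end{equation}
This sequence is fixed from now on.

\subsection{Statement of the results}
For $\sigma\in\tau$, let $A(\sigma)=\{\sigma'<\sigma:\sigma'\wedge\sigma\ne\sigma\}$ be the part of the tree strictly to the left of $[\rho,\sigma]$. Put
\[
\gen^\circ(\sigma)=\liminf_k\eps_k^{-1}\mu\{\sigma'\in A(\sigma):d(\sigma',\sigma'\wedge\sigma)<\eps_k\},
\qquad
\gen(\sigma)=\sup_{\sigma'\prec\sigma}\gen^\circ(\sigma'),
\]
with $\gen(\rho)=0$. We call $\gen(\sigma)$ the \defin{generation} of $\sigma$. We will see that $\gen$ is continuous and non-decreasing along ancestral lines, and that $\mu$-almost every point is a leaf at which $\gen=\gen^\circ<\infty$. At such a point, $\gen^\circ$ is the formula that defines the height process in \cite{DLG} and \cite{II}. The genealogical tree $\Gamma$ is the quotient of $\{\gen<\infty\}$ by the pseudo-distance $\gen(\sigma)+\gen(\sigma')-2\gen(\sigma\wedge\sigma')$.

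\begin{definition}
The \defin{families of generation $a\ge0$} are the classes of $\{\gen>a\}$ for the equivalence relation $\gen(\sigma\wedge\sigma')>a$. The date of a family is the infimum of $\dat$ on it. A family is \defin{prolific} if $\dat$ is unbounded on it. We let $P_a$ be the point measure of the dates of the prolific families of generation $a$.
\end{definition}

To allow general initial conditions we use forests. Let $m$ be a Radon measure and $\omega$ a Radon point measure on $[0,\infty)$. If $b=0$ we take $\omega=0$ and read $\omega/b$ as $0$. Under $\p_{\omega,m}$, independent trees with law $\Ups$ are planted at the atoms of $\omega$, and compact trees are planted according to an independent Poisson measure with intensity $m\otimes\eta^\#$. In a tree planted at $t$, dates are increased by $t$ and generations are unchanged. Thus $\p_{\delta_0,0}=\Ups$. The descent of an ancestor with lifespan $x$, which has law $\eta^\Psi_x$ in \cite{II}, corresponds to $m=\leb|_{[0,x]}$ and $\omega$ Poisson with intensity $bm$.

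We now introduce the equation that governs the generations. Let $\chi(x)=e^{-x}-1+x$ and $I_yv(t)=\int_t^{t+y}v(z)\,dz$. Let $(T_a)$ be the semigroup of the subordinator with exponent
\[
\varphi(\lambda)=\beta\lambda+\frac1\lambda\int_{(0,1]}\chi(\lambda y)\,\pi(dy),
\]
whose L\'evy measure is $\pi((x,1])\,dx$ on $(0,1)$. For bounded Borel $v\ge0$, put
\[
Gv=\alpha v+\beta v^2+\int_{(0,1]}\chi(I_yv)\,\pi(dy)-\int_{(1,\infty]}\big(1-e^{-I_yv}\big)\,\pi(dy).
\]
If $f\ge0$ is bounded, Borel and vanishes on some $(r,\infty)$, we will see that the equation
\begin{equation}\label{mild}
v_a=T_af-\int_0^aT_{a-c}(Gv_c)\,dc
\end{equation}
has a unique bounded non-negative solution vanishing on $(r,\infty)$. We denote it $V_af$. For general bounded $f\ge0$, we let $V_af$ be the increasing limit of $V_a(f\si_{[0,r]})$. Formally, if $\mathscr A$ is the generator of $X$ and $W_a(t)=\exp(-\int_0^tv_a)$, equation \eqref{mild} reads $\partial_a\partial_t\log W=\mathscr AW/W$.

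For a point measure $P$ and a Borel function $s$ with values in $[0,1]$, write $s^P$ for the product of $s$ over the atoms of $P$. Put
\[
V_c^\#f=V_c(f+b)-b,\qquad K_c(s,f)=\frac{V_c(f+b)-V_c\big(f+b(1-s)\big)}{b},
\]
the second being needed only when $b>0$.

\begin{theorem}\label{main}
Assume \textup{(IV)}. Under $\p_{\omega,m}$ there is a process $(Z_a,a\ge0)$ of Radon measures on $[0,\infty)$ such that almost surely, for all Borel $F\ge0$,
\begin{equation}\label{occupation}
\int F(\gen(\sigma),\dat(\sigma))\,\mu(d\sigma)=\int_0^\infty da\int F(a,t)\,Z_a(dt).
\end{equation}
The pair $(P,Z)$ starts at $(\omega,m)$, is \cadlag\ for the vague topology, and is a two-type branching Markov process. For bounded Borel $f\ge0$ and Borel $s$ with values in $[0,1]$,
\begin{equation}\label{kernel}
\se_{\omega,m}\Big(s^{P_{a+c}}e^{-Z_{a+c}(f)}\ \Big|\ (P_{a'},Z_{a'})_{a'\le a}\Big)=K_c(s,f)^{P_a}\,e^{-Z_a(V_c^\#f)}.
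\end{equation}
If $\omega$ is Poisson with intensity $bm$, then $P_a$ is Poisson with intensity $bZ_a$ given $(Z_{a'})_{a'\le a}$, and $Z$ is itself Markov, with $\se(e^{-Z_a(f)})=e^{-m(V_af)}$.
\end{theorem}

Forgetting the dates gives Theorem 4 and Corollary 5 of \cite{II} in full generality. Let $Z^1_a$ and $Z^2_a$ be the total masses of $P_a$ and $Z_a$.

\begin{corollary}\label{masses}
Assume \textup{(IV)} and $b>0$, and let $\omega$ and $m$ have finite masses $n$ and $z$. Then $\mu\circ\gen^{-1}$ has density $Z^2$. The pair $(Z^1,Z^2)$ has a \cadlag\ version, which is a two-type branching process with cemetery $(\infty,\infty)$ and
\begin{equation}\label{bfm}
\se\big(s^{Z^1_a}e^{-\lambda Z^2_a}\big)=\Big[\frac{u_a(\lambda+b)-u_a(\lambda+b(1-s))}{b}\Big]^ne^{-z[u_a(\lambda+b)-b]}
\end{equation}
for $s\in[0,1)$ and $\lambda>0$. The process $Z^1$ jumps from $j$ to $j+k$ at rate
\[
j\Big[\beta b\,\si_{k=1}+\int_{(0,\infty)}\frac{b^ky^{k+1}}{(k+1)!}e^{-by}\,\pi(dy)\Big],
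\]
and to $\infty$ at rate $j\kappa/b$. The pair is finite at generation $a$ with probability $(1-u_a(0+)/b)^n$. If $\omega$ is Poisson with intensity $bm$, then $Z^2$ is a $\mathrm{CB}(\Psi)$ process started at $z$.
\end{corollary}

Hypothesis (IV) cannot be removed. Without it the generations are discrete, as in \cite[Section 5.1]{Lam}, and there is no density to describe.

In \cite{II}, prolific individuals are defined by infinite lines of descent in $\Gamma$, and local compactness of $\Gamma$ is used to count them. The next result shows that the two definitions agree under (G), up to the choice of a right-continuous version. It also shows that $\Gamma$ can have compact balls almost surely only if (G) and (C) both hold. In particular (C) is needed for the local compactness asserted in \cite{II}, although it is not listed there; $\Psi(\lambda)=\lambda^2-\sqrt\lambda$ satisfies (G) but not (C).

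\begin{proposition}\label{grey}
Assume \textup{(IV)} and $b>0$, and work under $\Ups$. For $a,c>0$, let $N(a,c)$ be the number of families of generation $a$ that meet $\{\gen>a+c\}$.
\begin{enumerate}
\item If \textup{(G)} fails, then $N(a,c)=\infty$ almost surely. If \textup{(G)} holds, then $N(a,c)$ is finite with probability $1-u_a(0+)/b$.
\item If \textup{(G)} holds, then almost surely a family is prolific if and only if $\gen$ is unbounded on it.
\end{enumerate}
\end{proposition}

In the discrete model $Z_n$ has a density by definition. In infinite variation, both marginals of the measure in \eqref{occupation} are absolutely continuous: the first by Theorem \ref{main}, and the second because $X$ has local times. One would therefore like a two-parameter Ray-Knight theorem for the number of individuals of generation $a$ alive at date $t$. There is no such theorem for any exponent.

\begin{theorem}\label{singular}
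Assume \textup{(IV)}. For every $a>0$, $\p_{\omega,m}$-almost surely, $Z_a$ is singular with respect to Lebesgue measure. Consequently, the image of $\mu$ under $(\gen,\dat)$ is almost surely singular with respect to planar Lebesgue measure.
\end{theorem}

For example, a (sub)critical L\'evy process $X$ of infinite variation and its height process $H$ each have local times, but the occupation measure of $(H,X)$ is singular.

Let us place these results among earlier ones. The Ray-Knight theorem for $Z^2$ in the (sub)critical case, without (G), is due to Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DLG}. A stochastic integral form, under (G), is in \cite{LLZ}. Supercritical L\'evy trees were constructed in \cite{DW07,Del,AD}. Recently, Duquesne and Winkel \cite{DW26} obtained limit theorems for (sub)critical measured L\'evy forests beyond (G), bounded variation included. These works concern the genealogy and not the dates. The semigroup \eqref{bfm} is that of Bertoin, Fontbona and Mart\'inez \cite{BFM}; see \cite{BKM} for the backbone of superprocesses. Its realization inside a splitting tree is the theorem of \cite{II} that we extend.

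On the chronological side, local times of the L\'evy process are studied in \cite{CR}, and measure-valued branching systems indexed by the level are found in \cite{HLZ} for processes of finite variation. Branching processes of measures on the time axis go back to Sagitov \cite{Sag} and Kaj and Sagitov \cite{KS}; see also \cite{BLL}. To our knowledge, Theorems \ref{main} and \ref{singular} are new even for critical stable exponents of index less than $2$.

We borrow from \cite[Section 3.2]{DLG} and \cite{DW07} the idea of exhausting a tree by the subtrees spanned by Poisson marks. Here these subtrees are built in chronological time, where they are locally finite for every $\Psi$. This is why neither (G) nor (C) is needed. Theorem \ref{singular} amounts to showing that \eqref{mild} has no solution issued from a Dirac mass, a phenomenon found by Brezis and Friedman \cite{BF} for the semilinear heat equation.

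\subsection{Organization}
Section \ref{marks} describes dates and generations on the tree spanned by the marks as a branching particle system. Section \ref{cumulant} derives equation \eqref{mild} from this system. Section \ref{rk} proves Theorem \ref{main}, Corollary \ref{masses} and Proposition \ref{grey}. Section \ref{sing} proves Theorem \ref{singular}.

\section{Generations on the tree spanned by Poisson marks}\label{marks}
Given the tree, take a Poisson measure on $\tau\times(0,\infty)$ with intensity $\mu\otimes\leb$. Its atoms are the marks, and their second coordinates are the labels. For $\theta>b$, the \defin{$\theta$-marks} are those with label at most $q=\Psi(\theta)$. Let $E_\theta$ be the event that there is a $\theta$-mark, and let $R_\theta$ be the union of the ancestral lines of the $\theta$-marks.

Let $U$ be a subordinator with drift $\beta$ and L\'evy measure $\pi_\theta$. By (IV) it is strictly increasing. Let $c^*$ be an independent exponential variable of rate $(q+\kappa)/\theta$.

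\subsection{The first line}
\begin{lemma}\label{firstline}
We have $\eta(E_\theta)=\theta$, and $\eta$-almost every tree outside $E_\theta$ is compact. Under $\q_\theta=\eta(\cdot\mid E_\theta)$, the tree contains a line $\ell$ issued from the root with the following properties, where $\sigma_z$ is the point of $\ell$ at date $z$.
\begin{enumerate}
\item Independently of $(U,c^*)$, with probability $q/(q+\kappa)$ the line has length $U_{c^*}$ and ends at a $\theta$-mark, and otherwise it is infinite. In both cases
\[
\gen^\circ(\sigma_z)=c^*\wedge\inf\{c:U_c>z\}.
\]
\item The part of the tree to the left of $\ell$ is bounded and has no $\theta$-mark. Given this part and $\ell$, the marked subtrees grafted to the right of $\ell$ form a Poisson measure with intensity $dz\otimes\eta$.
\item Almost surely, for every such subtree $\tau'$, grafted at $\sigma_z$, and every $\sigma\in\tau'$,
\[
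\gen^\circ(\sigma)=\gen^\circ(\sigma_z)+\gen^\circ_{\tau'}(\sigma),
\]
where $\gen^\circ_{\tau'}$ is computed inside $\tau'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Follow the excursion $X$ up to the first time $\ee$ at which it meets a $\theta$-mark or is killed. This amounts to running $\nu^\circ$ up to an independent exponential time of rate $q+\kappa$, whose cause is an independent choice with odds $q:\kappa$. If the excursion ends before $\ee$, it codes the whole tree, which is compact and has no $\theta$-mark. The complementary event has measure $\theta$ by (F1).

On that event, as soon as $r>\sup_{[0,\ee)}X$, the contour $Y^r$ agrees with $X$ before $\ee$. At time $\ee$ it equals $X_{\ee-}$ if a mark is met, and $r$ if $X$ is killed. Let $\ell$ be the union over such $r$ of the ancestral lines of the points visited at time $\ee$. Applying (S) at $\ee$ and letting $r\to\infty$ gives (2). If $X$ is killed, infinitely many subtrees on the right carry $\theta$-marks. So the event under consideration is $E_\theta$.

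For $s<\ee$ put $\underline X_s=\inf_{[s,\ee)}X$. The point visited at time $s$ branches off $\ell$ at date $\underline X_s$ and lies at distance $X_s-\underline X_s$ from $\ell$. Hence
\[
\gen^\circ(\sigma_z)=\liminf_k\eps_k^{-1}\leb\{s<\ee:\underline X_s<z,\ X_s-\underline X_s<\eps_k\}.
\]
Let $\hat X$ be the reversed path and $\hat S$ its running supremum. For almost every $s$, with $u=\ee-s$, we have $X_s-\underline X_s=\hat S_u-\hat X_u$ and $\underline X_s=X_{\ee-}-\hat S_u$. By (F1) and (F2), the lower limit is a limit for all $z$ simultaneously. It equals the local time that $\hat X$ accumulates after $\hat S$ exceeds $X_{\ee-}-z$. The ladder height process $\hat U$ of $\hat X$ has exponent $k_\theta$. If $c^*$ is its lifetime, then $X_{\ee-}=\hat U_{c^*-}$. The reversed process $U_c=\hat U_{c^*-}-\hat U_{(c^*-c)-}$ is again a subordinator run up to the independent time $c^*$. This proves (1).

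For (3), let $\sigma\in\tau'\setminus\{\sigma_z\}$. The set $A(\sigma)$ consists of $A(\sigma_z)$, of the analogous set inside $\tau'$, and of some descendants of $\sigma_z$ outside $\tau'$. The first part contributes the limit $\gen^\circ(\sigma_z)$. We must show that the third part contributes nothing.

Let $p(\sigma')$ be the date at which $\sigma'$ branches off $\ell$, and put
\[
M_k(z)=\eps_k^{-1}\mu\{\sigma':p(\sigma')\ge z,\ \dat(\sigma')<z+\eps_k\}.
\]
A given $\sigma'$ is counted for a set of $z$ of length $(\eps_k-d(\sigma',\ell))^+$. So, when $\eps_k\le1$,
\[
\int_0^rM_k(z)\,dz\le\mu\{\sigma':d(\sigma',\ell)<\eps_k,\ p(\sigma')\le r+1\}.
\]
On the right-hand side, the points to the left of $\ell$ contribute $O(\eps_k)$, by the limit found above. Those to the right of $\ell$ contribute a variable with mean at most $(r+1)\,\eta[\mu(\dat<\eps_k)]$. By \eqref{summable}, the right-hand side is almost surely summable in $k$. Hence $M_k(z)\to0$ for almost every $z$.

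The grafting dates have Lebesgue intensity. By Mecke's formula, almost surely for every grafted pair $(z,\tau')$, we have $M_k(z)\to0$ when $M_k$ is computed with $\tau'$ removed. This quantity bounds the contribution of the third part.
\end{proof}

\subsection{The particle system}
In the following system, time is the generation and position is the date.

\begin{definition}
In the \defin{$\theta$-system}, a particle started at date $t$ moves as $t+U$. It dies at rate $q/\theta$, and it escapes, by jumping to $\infty$, at rate $\kappa/\theta$. In either case it is removed. It also carries an independent Poisson process of rate $\theta$ on $(t,\infty)$. Whenever it reaches or jumps over a point $z$ of this process, an independent particle is started at $z$.
\end{definition}

Each particle has at most the offspring of an immortal individual with birth rate $\theta$. By comparison with a Yule process, for the system started at date $0$,
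\begin{equation}\label{yule}
\se\big(\text{number of particles ever started in }[0,r]\big)\le e^{\theta r}.
\end{equation}

The system has the branching property at every fixed generation $a$. To see this, reveal the particles one at a time, parents before children. For a particle started at generation $a'\le a$, reveal its path for a time $a-a'$, and its Poisson points up to the date reached. The duration $a-a'$ depends only on what was revealed earlier. By the Markov property of $U$ and the independence properties of Poisson processes, the unrevealed parts are independent shifted copies of the system, one for each particle alive at generation $a$.

\begin{proposition}\label{skeleton}
Under $\q_\theta$, the tree $R_\theta$ is a union of lines which, parametrized by $\gen$, are the trajectories of a $\theta$-system started at date $0$. Moreover, almost surely:
\begin{enumerate}
\item The $\theta$-marks are the points where particles die, and $R_\theta$ contains every infinite line of descent.
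\item For every $a$, the families of generation $a$ that contain a $\theta$-mark correspond one to one to the particles alive at generation $a$. The date of the family is the position of the particle. The family is prolific if and only if the system issued from the particle is unbounded.
\end{enumerate}
Furthermore, $\eta$-almost everywhere, $\gen$ is continuous and non-decreasing along ancestral lines, every family contains a $\theta$-mark for all large $\theta$, and $\mu$-almost every point is a leaf at which $\gen=\gen^\circ<\infty$.
\end{proposition}
\begin{proof}
By Lemma \ref{firstline}, the subtrees to the right of $\ell$ that carry $\theta$-marks arrive at rate $\theta$ along $\ell$, and they are independent with law $\q_\theta$. Apply the lemma again in each of them, and so on. By parts (1) and (3) of the lemma, the resulting lines, parametrized by $\gen^\circ$, form a $\theta$-system. A jump of $U$ corresponds to a stretch of a line on which $\gen^\circ$ is constant.

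By \eqref{yule}, only finitely many lines start before any given date. So the recursion reaches every $\theta$-mark after finitely many steps, and the union of the lines is $R_\theta$. An infinite line of descent cannot enter the left part of a line or a subtree without $\theta$-marks, since these are bounded. This proves (1).

Since $U$ is strictly increasing, $\gen^\circ$ is continuous along each line, so $\gen=\gen^\circ<\infty$ on $R_\theta$. Marks are dense in contour time. Hence every point with a strict descendant lies in $R_\theta$ for large $\theta$. The continuity of $\gen$ along ancestral lines follows, and so does the fact that every family meets some $R_\theta$. A family meets $R_\theta$ exactly when it contains a $\theta$-mark. The marks are leaves and they are sampled from $\mu$, which gives the last assertion.

For (2), let $\sigma\in R_\theta$ with $\gen(\sigma)>a$. Among the lines used by $[\rho,\sigma]$, take the last one started at a generation at most $a$. Its particle is alive at generation $a$. The points of that line with $\gen>a$ are those beyond the position of the particle. Together with the lines descending from them, they form the trace on $R_\theta$ of the family of $\sigma$. This is the announced correspondence. Finally, the closure of an unbounded family is a non-compact, locally compact tree. It contains an infinite line of descent by \cite[Proposition 1]{II}, and that line lies in $R_\theta$.
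\end{proof}

\section{The cumulant equation}\label{cumulant}
In this section dates range over $\re$, and everything commutes with translations. Let $\Pi_a$ be the point measure of the positions at generation $a$ in the $\theta$-system. For a Borel function $f$ with $0\le f\le\theta$, define
\begin{equation}\label{defv}
v_a(t)=\theta\Big(1-\se_t\big[(1-f/\theta)^{\Pi_a}\big]\Big),
\end{equation}
where $\se_t$ refers to one initial particle at date $t$.

\begin{proposition}\label{equation}
If $f$ vanishes on $(r,\infty)$, then $v$ is the unique bounded non-negative solution of \eqref{mild} vanishing on $(r,\infty)$. For every $f$ as above, $v_a=V_af$; in particular it does not depend on $\theta$. The operator $V_a$ is monotone and continuous under bounded increasing limits, $V_af(t)$ depends only on the restriction of $f$ to $[t,\infty)$, and $V_a\lambda=u_a(\lambda)$ for constants $\lambda\ge0$.
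\end{proposition}
\begin{proof}
Let $\xi$ be the path of the first particle. Let $w=1-f(\xi_a)/\theta$ if this particle is alive at generation $a$, and $w=1$ otherwise. A child started at date $z$ and generation $c\le a$ contributes the factor $1-v_{a-c}(z)/\theta$ in expectation. By the exponential formula,
\[
1-v_a(t)/\theta=\se_t\big[w\,e^{-\Lambda[0,a]}\big].
\]
Here $\Lambda$ is the measure on $[0,a]$ with density $\beta v_{a-c}(\xi_c)$ while the particle is alive, and with an atom of size $\int_{\xi_{c-}}^{\xi_c}v_{a-c}(z)\,dz$ at each jump, escape included. If $\Lambda^{\rm c}$ is its continuous part, then
\[
1-e^{-\Lambda[0,a]}=\int_0^ae^{-\Lambda(c,a]}\Lambda^{\rm c}(dc)+\sum_{c\le a}e^{-\Lambda(c,a]}\big(1-e^{-\Lambda\{c\}}\big).
\]
Multiply by $\theta w$ and take expectations, using the Markov property at $c$ and the compensation formula. With $(S_a)$ the sub-Markov semigroup of exponent $k_\theta$, we get
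\begin{equation}\label{first}
v_a=S_af+\int_0^aS_{a-c}(\mathscr Rv_c)\,dc,
\end{equation}
where
\[
\mathscr Rv=\beta v(\theta-v)+\int\big(\theta-v(\cdot+x)\big)\big(1-e^{-I_xv}\big)\,\pi_\theta(dx)+\kappa\big(1-e^{-I_\infty v}\big).
\]

The function $x\mapsto(\theta-v(\cdot+x))e^{\theta x-I_xv}$ is the derivative of $e^{\theta x-I_xv}$. By the definition of $\pi_\theta$, the middle term of $\mathscr Rv$ is therefore
\[
\int_{(0,\infty)}\Big[1-e^{-I_yv}-\int_0^ye^{-\theta(y-x)}v(\cdot+x)\,dx\Big]\pi(dy).
\]
Hence $\mathscr Rv=\mathscr Lv-Gv$, with
\begin{align*}
\mathscr Lv=(\alpha+\beta\theta)v&+\int_{(0,1]}\pi(dy)\int_0^y\big(1-e^{-\theta(y-x)}\big)v(\cdot+x)\,dx\\
&-\int_{(1,\infty)}\pi(dy)\int_0^ye^{-\theta(y-x)}v(\cdot+x)\,dx.
\end{align*}
The linear operator $\mathscr L$ is given by a finite signed measure on $[0,\infty)$. For $e_\lambda(t)=e^{-\lambda t}$, direct integration gives $\mathscr Le_\lambda=(k_\theta(\lambda)-\varphi(\lambda))e_\lambda$. Comparing Laplace transforms, we obtain the identity of finite signed kernels
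\[
T_a=S_a+\int_0^aT_{a-c}\mathscr LS_c\,dc.
\]
Write $*$ for convolution in the generation variable. This identity and \eqref{first} give
\[
T*\mathscr Lv=(T-S)f+(T-S)*(\mathscr Lv-Gv).
\]
Rearranging and using \eqref{first} again, we find $v=Tf-T*Gv$. So $v$ solves \eqref{mild}, whatever the support of $f$.

Since dates only increase, $v_a(t)$ depends only on $f$ on $[t,\infty)$. In particular it vanishes on $(r,\infty)$ if $f$ does. Consider non-negative functions bounded by $C$ and vanishing on $(r,\infty)$. On these, $G$ is Lipschitz for the supremum norm on $[t_0,r]$, with constant
\[
|\alpha|+2\beta C+C\int_{(0,1]}y^2\pi(dy)+(r-t_0)\,\pi((1,\infty]).
\]
Gronwall's lemma gives uniqueness. Monotonicity and continuity under increasing limits are clear from \eqref{defv}, and they identify $v_a$ with $V_af$ for general $f$.

Finally, let $f=\lambda>0$ be constant. Then $v_a$ is constant by translation invariance, and positive because the first particle may be alive at generation $a$. On positive constants $G=\Psi$, so \eqref{mild} becomes $\partial_av=-\Psi(v)$.
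\end{proof}

\section{Ray-Knight type theorems}\label{rk}
\subsection{A two-type particle system}
Write $\gamma=\theta-b$. Let $B^\theta_a$ be the point measure of the dates of the non-prolific families of generation $a$ that contain a $\theta$-mark. By Proposition \ref{skeleton}, $\Pi_a=P_a+B^\theta_a$. Call a particle prolific at generation $a$ if its family is.

Under $\q_\theta$, given the system up to generation $a$, the particles then alive issue independent shifted copies of the system. The labels of the $\theta$-marks are iid and independent of the system. Therefore the particles are independently prolific with probability $\eta(\text{non-compact})/\eta(E_\theta)=b/\theta$. Likewise, for $\theta'>\theta$, the particles of the $\theta'$-system independently belong to the $\theta$-system with probability $\theta/\theta'$.

Let $0\le f\le\gamma$. Averaging over its type, each particle at generation $c$ contributes to $s^{P_c}(1-f/\gamma)^{B^\theta_c}$ the factor
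\[
\frac b\theta s+\frac\gamma\theta\Big(1-\frac f\gamma\Big)=1-\frac{f+b(1-s)}{\theta}.
\]
So Proposition \ref{equation} yields
\begin{equation}\label{untyped}
\se_t\big[s^{P_c}(1-f/\gamma)^{B^\theta_c}\big]=1-V_c\big(f+b(1-s)\big)(t)/\theta.
\end{equation}
Take $s=0$ and $f=0$. Since $V_cb=b$, the event $\{P_c=0\}$ has probability $1-b/\theta$. It contains the event that the initial particle is not prolific, which has the same probability. Hence, almost surely, a particle is prolific if and only if it has a prolific descendant at a given later generation.

Taking $s=0$ in \eqref{untyped} thus restricts the expectation to a non-prolific initial particle. We conclude that
\begin{equation}\label{typed}
\se_t\big[s^{P_c}(1-f/\gamma)^{B^\theta_c}\ \big|\ \text{initial type}\big]=
\begin{cases}
1-V_c^\#f(t)/\gamma&\text{if non-prolific},\\
K_c(s,f)(t)&\text{if prolific}.
\end{cases}
\end{equation}
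In particular $V^\#_cf\ge0$ and $0\le K_c(s,f)\le1$.

Let $\G^\theta_a$ be generated by the system up to generation $a$, by the types at generation $a$, and by the null sets. It determines the types at earlier generations. Given $\G_a^\theta$, the particles issue independent systems, each conditioned on its type. This description is unaffected by conditioning on the type of the initial particle. It therefore holds under $\p_{\omega,m}$, where $P_0=\omega$ and $B_0^\theta$ is Poisson with intensity $\gamma m$. By \eqref{typed},
\begin{equation}\label{markovtheta}
\se_{\omega,m}\big[s^{P_{a+c}}(1-f/\gamma)^{B^\theta_{a+c}}\ \big|\ \G^\theta_a\big]=K_c(s,f)^{P_a}\,\big(1-V_c^\#f/\gamma\big)^{B^\theta_a}.
\end{equation}
Moreover, for $\theta'>\theta$ and $\gamma'=\theta'-b$, given $\G_a^{\theta'}$, the measure $B_a^\theta$ is an independent thinning of $B^{\theta'}_a$ with retention probability $\gamma/\gamma'$.

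\subsection{Proof of Theorem \ref{main}}
What happens at dates in $[0,r]$ involves only the trees planted in $[0,r]$. By localization, we may assume in Steps 1 to 4 that $\omega$ and $m$ have bounded support and that test functions are supported on bounded sets of dates.

\smallskip
\emph{Step 1: construction of $Z$.}
By thinning, the measure $M_a=\se(B^\theta_a)/\gamma$ does not depend on $\theta$. Take $\theta_0=b+1$. Since $b\Ups$ and $\eta^\#$ are dominated by $\eta$, the bound \eqref{yule} gives
\begin{equation}\label{meanbound}
M_a([0,r])+\se\, P_a([0,r])\le\theta_0e^{\theta_0r}\,(\omega/b+m)([0,r])
\end{equation}
for all $a$. Thinning also gives
\[
\se\Big[\big(B^\theta_a(f)/\gamma-B_a^{\theta'}(f)/\gamma'\big)^2\Big]=\big(1/\gamma-1/\gamma'\big)M_a(f^2).
\]
Along $\gamma=2^n$, the measures $B^\theta_a/\gamma$ therefore converge vaguely, almost surely, to a Radon measure $Z_a$ with mean $M_a$. Approximating in $L^1(M_a)$ identifies the limit for Borel functions too. So, for bounded Borel $f$ with bounded support,
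\begin{equation}\label{L2}
\se\Big[\big(B^\theta_a(f)/\gamma-Z_a(f)\big)^2\Big]=M_a(f^2)/\gamma .
\end{equation}
The law of large numbers gives $Z_0=m$.

\smallskip
\emph{Step 2: the Markov property.}
Let $f$ and $1-s$ vanish on $(r,\infty)$. Then so do $V^\#_cf$ and $1-K_c(s,f)$. By \eqref{L2}, $(1-f/\gamma)^{B^\theta_a}\to e^{-Z_a(f)}$ in probability as $\theta\to\infty$, and similarly for $V^\#_cf$. Multiply \eqref{markovtheta} by
\[
\prod_js_j^{P_{a_j}}e^{-B^\theta_{a_j}(f_j)/\gamma},\qquad a_1,\dots,a_n\le a,
\]
take expectations and let $\theta\to\infty$. This proves \eqref{kernel} for such $f$ and $s$. The general case follows by monotone convergence, using Proposition \ref{equation} and the monotonicity of $K_c$ visible in \eqref{typed}.

\smallskip
\emph{Step 3: regularity.}
Only finitely many particles start in $[0,r]$, and each has a \cadlag\ path. A particle that escapes is prolific throughout its life. A particle that dies is prolific until the birth of its last child with an unbounded system, and not from then on. Hence $P$ and $B^\theta$ are vaguely \cadlag. Since the bound in \eqref{L2} is uniform in $a$, the process $Z$ is vaguely right-continuous in probability.

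Fix $\lambda>\theta_0$, so that $M_a(e_\lambda)$ is bounded in $a$ by \eqref{meanbound}. Let $h(c)$ be the mean of $B^\theta_c(e_\lambda)$ for one non-prolific initial particle at date $0$. This is $M_c(e_\lambda)$ for $(\omega,m)=(0,\delta_0)$, so it is bounded and does not depend on $\theta$. It is positive for small $c$, and $h(a+c)=h(a)h(c)$ by branching and translation invariance. Thus $h$ is an exponential function.

Discarding the descendants of prolific particles gives
\[
\se\big(B^\theta_{a+c}(e_\lambda)\mid\G^\theta_a\big)\ge h(c)B^\theta_a(e_\lambda).
\]
We have $B^\theta_a(e_\lambda)/\gamma\to Z_a(e_\lambda)$ in $L^1$. Passing to the limit as in Step 2 shows that $Z_a(e_\lambda)/h(a)$ is a submartingale. Almost surely, it has left and right limits along the rationals at every point, for all integers $\lambda>\theta_0$. By the Stone-Weierstrass theorem, $Z$ then has vague left and right limits along the rationals. The process of right limits is \cadlag, and it is a modification of $Z$ by right-continuity in probability. We use this modification from now on.

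\smallskip
\emph{Step 4: the occupation formula.}
Let $F$ be continuous with compact support in $[0,\infty)^2$. For a single tree, put
\[
\Delta=\sum_{\theta\text{-marks }\sigma}F(\gen(\sigma),\dat(\sigma))-\frac q\theta\int_0^\infty\Pi_a(F(a,\cdot))\,da.
\]
The $\theta$-marks are the deaths, which occur at rate $q/\theta$. So under $\q_\theta$, $\Delta$ is a sum of compensated terms, one per particle. Each is centered given the particles that do not descend from it, so they are orthogonal. Therefore
\[
\eta(\Delta)=0,\qquad\eta(\Delta^2)=q\int_0^\infty\theta^{-1}\eta\big[\Pi_a(F(a,\cdot)^2)\big]\,da\le Cq .
\]
Here $C$ does not depend on $\theta$, because $\theta^{-1}\eta(\Pi_a)$ does not, by thinning, and it is bounded by \eqref{yule}. The same $C$ works wherever the tree is planted.

It follows that $\eta^\#(\Delta^2)$ and $b\Ups(\Delta^2)$ are $O(q)$, and that $\eta^\#(\Delta)=-b\Ups(\Delta)=O(\sqrt q)$. So the sum of the variables $\Delta$ over the forest is $O(\sqrt q)$ in $L^2$.

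Divide this sum by $q$ and let $\theta\to\infty$. The term coming from the marks converges in probability to $\int F(\gen,\dat)\,d\mu$, by the law of large numbers for Poisson measures; this integral is finite by \eqref{smallmass}. The other term is $\theta^{-1}\int(P_a+B^\theta_a)(F(a,\cdot))\,da$. It converges to $\int Z_a(F(a,\cdot))\,da$ by \eqref{meanbound} and \eqref{L2}. A countable family of functions $F$ determines a Radon measure, and $\gen<\infty$ holds $\mu$-almost everywhere. This proves \eqref{occupation}.

\smallskip
\emph{Step 5: Poisson initial conditions.}
Suppose that $P_a$ is Poisson with intensity $bZ_a$ given $(Z_{a'})_{a'\le a}$, as is the case at $a=0$. Integrating \eqref{kernel} over $P_a$ gives
\[
\se\big(s^{P_{a+c}}e^{-Z_{a+c}(f)}\mid(Z_{a'})_{a'\le a}\big)=\exp\big(-Z_a\big(V_c(f+b(1-s))\big)\big).
\]
This depends on $(s,f)$ only through $f+b(1-s)$. Induction along finite sets of generations, followed by a monotone class argument, proves the last assertion of the theorem.\qed

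\subsection{Total masses and the role of Grey's condition}
\begin{proof}[Proof of Corollary \ref{masses}]
By \eqref{occupation}, $Z^2$ is a density of $\mu\circ\gen^{-1}$. Take $s$ and $f=\lambda$ constant in \eqref{kernel} and use $V_c\lambda=u_c(\lambda)$. This gives the Markov property and \eqref{bfm}. For $s<1$ and $\lambda>0$ we have $K_c(s,\lambda)<1$ and $V^\#_c\lambda>0$, so the set of states with an infinite coordinate is absorbing.

Formula \eqref{bfm} also holds for $s=1$ or $\lambda=0$, with $1^\infty=1$ and $0\cdot\infty=0$. Let $s\uparrow1$ with $\lambda=0$, then $\lambda\downarrow0$ with $s=1$, and then both together. The events $\{Z^1_a<\infty\}$ and $\{Z^2_a<\infty\}$ and their intersection all turn out to have probability $(1-u_a(0+)/b)^n$. So the two coordinates are almost surely finite or infinite together.

The functions $(n,z)\mapsto s^ne^{-\lambda z}$, for $s<1$ and $\lambda>0$, span a dense subspace of $C_0(\mathbb N\times[0,\infty))$. The semigroup preserves this subspace and is pointwise continuous on it at $0$. It is therefore Feller, and the pair has a \cadlag\ version. By Fubini's theorem, the second coordinate of this version is still a density.

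For $n=1$ and $\lambda=0$, the derivative of \eqref{bfm} at $a=0$ is $\Psi(b(1-s))/b$. The coefficient of $s^{k+1}$ in this power series is the stated jump rate for $j=1$. The sum of all its coefficients is $\Psi(0)/b=-\kappa/b$, which gives the rate of jumps to $\infty$. The last assertion follows from the last assertion of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grey}]
Prolific particles have descendants in every later generation. By \eqref{typed} with $f=\gamma$, given $\G^\theta_a$, the non-prolific particles independently have descendants at generation $a+c$ with probability $(u_c(\theta)-b)/\gamma$. Let $N^\theta_r$ be the number of non-prolific particles in $[0,r]$ that do. It is conditionally binomial, with mean
\[
(u_c(\theta)-b)\,B^\theta_a([0,r])/\gamma.
\]
By Proposition \ref{skeleton}, $Z^1_a+N^\theta_r$ increases to $N(a,c)$ as $\theta$ and $r$ tend to $\infty$.

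If (G) fails, then $u_c(\theta)\to\infty$, so $N(a,c)=\infty$ on $\{Z_a\ne0\}$. This event has probability one. Indeed, by convexity of $\Psi$,
\[
\Ups\big(e^{-\lambda Z^2_a}\big)=\frac{u_a(\lambda+b)-u_a(\lambda)}{b}\le\exp\Big(-\int_0^a\Psi'(u_{a'}(\lambda))\,da'\Big).
\]
This tends to $0$ as $\lambda\to\infty$, because $\Psi'(\infty)=\infty$ under (IV).

If (G) holds, the Poisson approximation of the binomial law gives, for $s\in(0,1)$,
\[
\Ups\big(s^{N(a,c)}\big)=\Ups\Big(s^{Z^1_a}e^{-(1-s)(u_c(\infty)-b)Z^2_a}\Big).
\]
Letting $s\uparrow1$ and using Corollary \ref{masses} completes the proof of (1).

For (2), a prolific particle stays prolific up to some later rational generation, by Step 3 above. It then has descendants in all later generations, so $\gen$ is unbounded on its family.

Conversely, consider the non-prolific families of generation $a'$, with date at most $r$, that meet $\{\gen>a'+c\}$. Their expected number is $(u_c(\infty)-b)M_{a'}([0,r])$, which is finite and tends to $0$ as $c\to\infty$. So almost surely, for all rational $a'$ and $r$, only finitely many of them meet $\{\gen>a'+1\}$, and $\gen$ is bounded on each. Now take any non-prolific family, of generation $a$, and a rational $a'>a$. The families of generation $a'$ inside it are non-prolific and have bounded dates. Hence $\gen$ is bounded on it.
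\end{proof}

\section{Singularity of the joint occupation measure}\label{sing}
Let $f_\eps=\eps^{-1}\si_{(-\eps,0]}$ and $v^\eps_a=V_af_\eps$. This function is defined on $\re$ and vanishes on $(0,\infty)$. Put
\[
J_\eps(a)=\int_{-\infty}^0e^tv^\eps_a(t)\,dt.
\]
The next lemma says that an approximate Dirac mass is absorbed instantly. The reason is that at generation $c$ the solution is still concentrated on a window of size $w$, with $\varphi(1/w)$ of order $1/c$. On such a window the nonlinear term removes mass at a rate of order $\varphi(1/w)$, and $1/c$ is not integrable at $0$.

\begin{lemma}\label{absorption}
For every $a>0$, $J_\eps(a)\to0$ as $\eps\to0$.
\end{lemma}
\begin{proof}
We drop $\eps$ from the notation. Let $C=|\alpha|+\pi((1,\infty])$ and
\[
Q(c)=\int_{-\infty}^0e^t\Big[\beta v_c(t)^2+\int_{(0,1]}\chi(I_yv_c(t))\,\pi(dy)\Big]dt\ge0.
\]
We use the two identities
\[
\int e^tT_cf(t)\,dt=e^{-c\varphi(1)}\int e^tf(t)\,dt,\qquad\int e^tI_\infty v_c(t)\,dt=J(c).
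\]
Integrating \eqref{mild} against $e^t\,dt$ shows that $J$ is absolutely continuous, with $J(0)\le1$ and $J'\le CJ-Q$. Hence $e^{-Cc}J(c)$ is non-increasing, and
\begin{equation}\label{dissipation}
J(c)\le e^{Cc},\qquad\int_0^\infty e^{-Cc}Q(c)\,dc\le1.
\end{equation}

Suppose the lemma is false. Then there is $\delta\in(0,1/4]$ such that $e^{-Ca}J(a)\ge4\delta$ along a sequence $\eps\to0$. Along this sequence, $J(c)\ge4\delta$ for all $c\le a$.

By (IV), $\varphi$ increases continuously from $0$ to $\infty$. So we can define $w=w(c)$ by $\varphi(1/w)=\delta/c$, and $w(c)$ decreases to $0$ as $c\downarrow0$. Choose $c_0\in(0,a]$ with $w(c_0)\le1$ and $Cc_0e^{Cc_0}\le\delta$. Fix $c_1\in(0,c_0)$, take $\eps\le w(c_1)$ in our sequence, and let $c\in[c_1,c_0]$.

\smallskip
\emph{Concentration.}
Dropping the non-positive terms in \eqref{mild} gives
\[
v_c\le T_cf_\eps+\int_0^cT_{c-c'}\big(|\alpha|v_{c'}+\pi((1,\infty])I_\infty v_{c'}\big)\,dc'.
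\]
By \eqref{dissipation}, the integral of the second term against $e^t\,dt$ is at most $Cce^{Cc}\le\delta$. Let $U^\circ$ be the subordinator with exponent $\varphi$. Since $\eps\le w$,
\[
\int_{-\infty}^{-2w}e^tT_cf_\eps(t)\,dt\le\p(U^\circ_c>w)\le\frac{1-e^{-c\varphi(1/w)}}{1-e^{-1}}\le2\delta .
\]
As $J(c)\ge4\delta$, we deduce that
\begin{equation}\label{window}
\int_{-2w}^0v_c(t)\,dt\ge\delta.
\end{equation}

\smallskip
\emph{Absorption.}
By \eqref{window} and the Cauchy-Schwarz inequality, $\int_{-2w}^0v_c^2\ge\delta^2/(2w)$. For $y\le1$, \eqref{window} also gives $\int_{-2w-y}^0I_yv_c(t)\,dt\ge\delta y$. The function $\chi$ is convex and increasing on $[0,\infty)$, and $\chi(x)\ge x^2/3$ on $[0,1]$. By Jensen's inequality,
\[
\int_{-2w-y}^0\chi(I_yv_c(t))\,dt\ge(2w+y)\,\chi\Big(\frac{\delta y}{2w+y}\Big)\ge\frac{\delta^2y^2}{3(2w+y)}.
\]
On the other hand, $\chi(x)\le x\wedge(x^2/2)\le2x^2/(2+x)$, so $w\chi(y/w)\le2y^2/(2w+y)$. Since $e^t\ge e^{-3}$ on the intervals involved,
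\[
Q(c)\ge\frac{e^{-3}\delta^2}{6}\Big[\frac\beta w+w\int_{(0,1]}\chi(y/w)\,\pi(dy)\Big]
=\frac{e^{-3}\delta^2}{6}\,\varphi(1/w)=\frac{e^{-3}\delta^3}{6c}.
\]
Integrating over $[c_1,c_0]$ and using \eqref{dissipation}, we get $\delta^3\log(c_0/c_1)\le6e^{3+Cc_0}$. This is false for small $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
Since $V_a(f+b)\ge b$, we have $1-K_a(1,f)\le V_af/b$. Since $K_a(1,f)\le1$, we have $V_a^\#f\le V_af$. So \eqref{kernel} gives
\[
\se_{\omega,m}\big(1-e^{-Z_a(f)}\big)\le(\omega/b+m)(V_af).
\]
Apply this to $f=f_\eps(\cdot-t)$, for which $V_af=v^\eps_a(\cdot-t)$, and integrate over $t\in[0,r]$:
\[
\se_{\omega,m}\int_0^r\Big(1-e^{-Z_a((t-\eps,t])/\eps}\Big)dt\le(\omega/b+m)([0,r])\,e^rJ_\eps(a).
\]
The right-hand side tends to $0$ by Lemma \ref{absorption}. For almost every $t$, the ratio $Z_a((t-\eps,t])/\eps$ tends to the density at $t$ of the absolutely continuous part of $Z_a$. By dominated convergence, this density vanishes almost everywhere, almost surely.

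By Fubini's theorem, almost surely $Z_a$ is singular for almost every $a$. Consider the measurable set
\[
\Big\{(a,t):\limsup_nnZ_a\big((t-1/n,t+1/n)\big)=\infty\Big\}.
\]
Its section at $a$ is Lebesgue-null for every $a$, and it carries $Z_a$ whenever $Z_a$ is singular. So the set is null in the plane and carries $da\,Z_a(dt)$. By \eqref{occupation}, this measure is the image of $\mu$ under $(\gen,\dat)$.
\end{proof}

\end{document}
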